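# Torelli theorems of degree one for Persson surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Nguyen, Wu and Zhang proved that a generic Persson surface is determined up to two possibilities by the anti-invariant Hodge structure of an étale double cover, together with its Galois action. We prove that these data, taken over ℤ, determine every Persson surface uniquely, and that generically the Galois action is not needed. We also prove the classical generic Torelli theorem: the ordinary period map of Persson surfaces has degree one onto its image. Finally, we show that their KSBA compactification is not a connected component of the moduli space of stable surfaces.

## 1. Introduction

We work over ℂ, and $H^2(-,\mathbb Z)$ is always taken modulo torsion.

A *Persson surface* [Pe] is a smooth $(\mathbb Z/2)^4$-cover $X\to\mathbb P^2$ branched along eight lines in general position, whose inertia generators are the eight elements outside a subgroup of index 2. It has $K^2=16$, $p_g=3$, $q=0$ and eight moduli. The covering map is the canonical map.

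A nontrivial 2-torsion line bundle $\eta$ defines an étale double cover $Z\to X$. The surface $Z$ is Galois over $\mathbb P^2$ with group $\widetilde G\cong(\mathbb Z/2)^5$. We call the anti-invariant part
$$\Pi(X,\eta)\subset H^2(Z,\mathbb Z)$$
the *Prym lattice*. Its Hodge numbers are $(4,24,4)$. Over ℚ it is the sum of eight $\widetilde G$-eigenspaces of dimension 1 and four of dimension 6. The latter come from K3 quotients of $Z$, and we call them the *K3 eigenspaces*.

### Previous results

The best previous results I know are those of Fang, Nguyen, Wu and Zhang [FNWZ].

- The equivariant period map defined by the four K3 eigenspaces is generically of degree 2 [FNWZ, Theorem 1.5]. They ask whether the eigenspaces can be recovered without the group action [FNWZ, Remark 4.17(3)].
- They describe the KSBA compactification $\overline{\mathbf M}^{\rm s}$ and prove that the stack of stable covers is smooth [FNWZ, Theorem 1.3]. They ask whether it is a connected component of the moduli of all stable surfaces [FNWZ, Remark 3.16].

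Pardini's general Torelli results for abelian covers [Pa2] require ampleness hypotheses that fail here.

### New results

**Theorem A (global Prym–Torelli).**

1. Any two pairs $(X,\eta)$ and $(X',\eta')$ are isomorphic if and only if there is a Hodge isometry $\Pi(X,\eta)\to\Pi(X',\eta')$ carrying the four K3 eigenspaces to the four K3 eigenspaces, in some order. In particular, the Prym lattice with its Galois action determines every pair uniquely.
2. For $(X,\eta)$ in a dense Zariski open subset of moduli and $(X',\eta')$ arbitrary, the existence of any Hodge isometry of Prym lattices implies $(X,\eta)\cong(X',\eta')$.

The next theorem uses neither an auxiliary cover nor a group action.

**Theorem B (classical generic Torelli).** Let $X$ and $X'$ be Persson surfaces.

1. If $X$ is very general, the following are equivalent:
   - $X\cong X'$;
   - $H^2(X,\mathbb Z)\cong H^2(X',\mathbb Z)$ as Hodge structures;
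   - the transcendental lattices are isomorphic as Hodge structures.

   The isomorphisms need not preserve intersection forms.
2. If $X$ is very general, exactly 30 isomorphism classes of $X'$ satisfy $H^2(X',\mathbb Q)\cong H^2(X,\mathbb Q)$ as Hodge structures.
3. For $X$ in a dense Zariski open subset of moduli, a Hodge isometry $H^2(X,\mathbb Z)\cong H^2(X',\mathbb Z)$ preserving the canonical class implies $X\cong X'$.

**Theorem C.** The space $\overline{\mathbf M}^{\rm s}$ is not a connected component of the KSBA moduli space. Every point of its type I boundary divisor lies on another irreducible component. In particular, the stack of all stable surfaces is singular along that divisor.

Theorem A(1) holds at every point of moduli. Theorems A(2) and B are generic statements, and I do not claim them at every point.

### Method and credits

The main new step is to compute how the eigenspaces are glued inside integral cohomology. This gluing records the affine structure on the eight branch lines, which the separate eigenspaces do not determine.

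The use of K3 quotients comes from [PZ] and [FNWZ]. For K3 surfaces branched along six lines and their Cremona involution, see [MSY] and [LPS]. Lemma 3.1 adapts the idea of recovering an arrangement from the unstable lines of its logarithmic bundle [DK, Va]. The passage from variational to generic Torelli follows [CDT] and [Vo].

## 2. The universal cover

### 2.1 Set-up

Let $\Sigma$ be a set of eight indices, and identify its subsets with vectors of $\mathbb F_2^\Sigma$. A *code* $\mathcal C\subset\mathbb F_2^\Sigma$ consists of $\emptyset$, $\Sigma$ and the 14 planes of an affine structure $\Sigma\cong\mathbb F_2^3$. There are 30 codes, permuted transitively by $S_8$, and each satisfies $\mathcal C^\perp=\mathcal C$.

Let $\mathcal A$ be the space of labelled arrangements $D=(D_i)_{i\in\Sigma}$ of lines in general position, modulo $\mathrm{PGL}_3$. It is smooth and irreducible of dimension 8. Write $D_i=\{\ell_i=0\}$ and put
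$$Y=\{[y]\in\mathbb P^7:\ (y_i^2)_i=(\ell_i(x))_i\text{ for some }x\in\mathbb C^3\}.$$
Normalising the equations $\ell_i$ gives a family of these surfaces over $\mathcal A$.

The surface $Y$ is a smooth complete intersection of five quadrics. By the Lefschetz theorem it is simply connected and its hyperplane class $h$ is primitive. The group $\widehat G=\mathbb F_2^\Sigma/\{\emptyset,\Sigma\}$ acts by sign changes, with quotient $\mathbb P^2$.

At most two coordinates vanish at any point of $Y$. Hence $U=\mathcal C/\{\emptyset,\Sigma\}$ acts freely, and
$$\pi:Y\to X(D,\mathcal C)=Y/U$$
is the universal cover of a Persson surface (compare [FNWZ, Remark 4.3]). Every Persson surface arises in this way. The canonical map recovers the unlabelled lines, and $\mathcal C$ is the space of relations among their inertia generators. So $X(D,\mathcal C)$ determines $(D,\mathcal C)$ up to simultaneous relabelling.

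The characters of $\widehat G$ are $\chi_J(S)=(-1)^{|J\cap S|}$ with $|J|$ even. Let $V_J\subset H^2(Y,\mathbb Q)$ be the corresponding eigenspace. Then $V_\emptyset=\mathbb Qh$. For $J\ne\emptyset$, $V_J$ is the anti-invariant cohomology of the double plane $S_J=Y/\ker\chi_J$, branched along $D_J=(D_i)_{i\in J}$. It vanishes for $|J|=2$. For $|J|=4,6,8$ its Hodge numbers are respectively
$$(0,1,0),\qquad(1,4,1),\qquad(3,9,3);$$
see [FNWZ, Corollary 2.11 and Remark 4.6].

We use the rescaled form
$$\langle x,y\rangle=8\,(x\cdot y)$$
on $H^2(Y,\mathbb Q)$, and call $\langle x,x\rangle$ the *norm* of $x$. With this form, $H^2(X,\mathbb Z)$ is isometric to
$$\Lambda_{\mathcal C}=\tfrac18\pi^*H^2(X,\mathbb Z)\subset\bigoplus_{J\in\mathcal C}V_J .$$
The orthogonal projection onto this sum is $\frac18\pi^*\pi_*$, so it maps $H^2(Y,\mathbb Z)$ into $\Lambda_{\mathcal C}$.

### 2.2 Algebraic classes

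Let $|I|=4$. The forms $\ell_i$, $i\in I$, satisfy one linear relation, with no zero coefficient. So $(y_i)_{i\in I}$ defines a morphism of degree 16 from $Y$ to a smooth quadric. Let $f_I,f_I'$ be the pull-backs of the two rulings. Then $f_I+f_I'=h$ and $f_I\cdot f_I'=16$. Changing the sign of one $y_i$, $i\in I$, exchanges the rulings. Hence $V_I$ is spanned by
$$e_I=\frac{f_I-f_I'}{16}=\frac{2f_I-h}{16},\qquad\langle e_I,e_I\rangle=-1.$$

**Lemma 2.1.** Let $I,I'\in\mathcal C$ be planes.

(a) $2e_I\in\Lambda_{\mathcal C}$ and $f_I/8\notin\Lambda_{\mathcal C}$.

(b) The class $e_I-e_{I'}=(f_I-f_{I'})/8$ lies in $\Lambda_{\mathcal C}$ if and only if $I'=I$ or $I'=\Sigma\setminus I$.

(c) If $U_0\subset U$ has order 4 and contains $[I]$, then $f_I$ is the pull-back of an integral class on $Y/U_0$.

*Proof.* Let $B\subset U$ be a subgroup and $F$ a $B$-invariant line bundle on $Y$. The lifts of elements of $B$ to $F$ form a central extension of $B$ by $\mathbb C^*$, Mumford's theta group. Its commutator $c_F$ is an alternating $\pm1$-valued form on $B$, multiplicative in $F$. The bundle descends to $Y/B$ exactly when the extension splits, that is, when $c_F=1$.

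Descent of $F$ is also equivalent to $c_1(F)$ being the pull-back of an integral class. Indeed, such a class has type $(1,1)$, and $\operatorname{Pic}Y$ injects into $H^2(Y,\mathbb Q)$.

Take $B=U$. Then $c_h=1$, because diagonal matrices commute. On the quadric attached to $I$, the group $U$ acts by even sign changes, with kernel $\{0,[I]\}$. Each nontrivial element of the image has only four fixed points on the quadric, so it acts nontrivially on both factors $\mathbb P^1$.

Two distinct involutions of a Klein four-group in $\mathrm{PGL}_2$ lift to anticommuting matrices. Therefore $c_{f_I}$ is the unique alternating form on $U\cong\mathbb F_2^3$ with radical $\{0,[I]\}$. This form is trivial on any subgroup of order 4 containing $[I]$. All three assertions follow. ∎

### 2.3 Vanishing cycles

Fix a triple $\tau=\{i,j,k\}\subset\Sigma$. Choose a path in $\mathcal A$ from $D$ towards an arrangement whose only degeneracy is a triple point on $D_i,D_j,D_k$.

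The limit of $Y$ has 16 nodes, with local smoothings $y_i^2+y_j^2+y_k^2=\varepsilon$. The 16 vanishing spheres are disjoint, have self-intersection $-2$, and are permuted transitively by $\widehat G$. Each of the sign changes of $y_i,y_j,y_k$ preserves every sphere and reverses its orientation. So their span contains each of the 16 characters $\chi_J$, $J\supset\tau$, exactly once.

Let $\delta_\tau\in H^2(Y,\mathbb Z)$ be the class of one sphere, transported back to $D$. Each of its eigencomponents is $\frac1{16}$ times a signed sum of the 16 spheres. Thus
$$\delta_\tau=\sum_{J\supset\tau}\delta_{\tau,J},\qquad\delta_{\tau,J}\in V_J,\qquad\langle\delta_{\tau,J},\delta_{\tau,J}\rangle=-1.\tag{2.1}$$
In particular $\delta_{\tau,I}=\pm e_I$ when $|I|=4$. None of these choices involves a code.

**Proposition 2.2.** Put $T_{\mathcal C}=\Lambda_{\mathcal C}\cap V_\Sigma$. For distinct $i,j,k,l$,
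$$\{i,j,k,l\}\in\mathcal C\iff\delta_{ijk,\Sigma}-\delta_{ijl,\Sigma}\in T_{\mathcal C}.$$
Hence the 30 lattices $T_{\mathcal C}\subset V_\Sigma$ are distinct.

*Proof.* Let $I$ and $I'$ be the planes through $ijk$ and $ijl$. The only members of $\mathcal C$ containing $ijk$ are $I$ and $\Sigma$. Projecting (2.1) and using Lemma 2.1(a) gives $\delta_{ijk,\Sigma}\equiv e_I$ modulo $\Lambda_{\mathcal C}$. Likewise $\delta_{ijl,\Sigma}\equiv e_{I'}$. Since $I$ and $I'$ meet, Lemma 2.1(b) shows that the difference lies in $\Lambda_{\mathcal C}$ exactly when $I=I'$. ∎

### 2.4 Hodge loci

We use [CDK, Theorem 1.1]. For a polarised integral variation of Hodge structure of weight 0 on a smooth variety $S$, the pairs $(s,u)$, with $u$ an integral Hodge class at $s$ of bounded norm, form an algebraic variety finite over $S$. This has two standard consequences for variations on $\mathcal A$.

**(H1)** A Hodge class or a morphism of Hodge structures at a very general point remains one over the whole universal cover $\widetilde{\mathcal A}$.

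**(H2)** Let $\Gamma\subset S_8$ be a subgroup. Suppose that, for very general $D$ and all $D'$, a Hodge isometry between the fibres at $D$ and $D'$ forces $D'\in\Gamma D$. Then the same holds for $D$ in a dense Zariski open set.

To see (H2), apply [CDK] to the Hom-variation on $\mathcal A\times\mathcal A$. Isometries have a fixed norm, and being an isometry is a locally constant condition. So the pairs with Hodge isometric fibres form a closed algebraic set. Remove the graphs of the elements of $\Gamma$ and project to the first factor. The image is constructible and misses the very general points, so it is not dense.

## 3. Proof of Theorem B

Let $\mathcal E=T_{\mathbb P^2}(-\log D)$. It fits in an exact sequence
$$0\to\mathcal E\to T_{\mathbb P^2}\to\bigoplus_i\mathcal O_{D_i}(1)\to0.$$
For $k=0,1$ this gives
$$H^1(\mathcal E(k))=\operatorname{coker}\Big(H^0(T_{\mathbb P^2}(k))\to\bigoplus_iH^0(\mathcal O_{D_i}(k+1))\Big).\tag{3.1}$$
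In particular $H^1(\mathcal E)=T_D\mathcal A$. Let $\Theta_i\subset H^1(\mathcal E)$ be the image of the $i$-th summand, the space of deformations moving only $D_i$. A global vector field tangent to four general lines vanishes. So $\dim\Theta_i=2$, and $\Theta_i\cap\Theta_j=0$ for $i\ne j$.

By [Pa1, Proposition 4.1] and [Pa2, Proposition 1.2], the invariant part of the direct image of $T_X$ is $\mathcal E$, and the $\chi_\Sigma$-part of the direct image of $\Omega_X^p$ is $\Omega^p_{\mathbb P^2}(\log D)(-4)$. The latter is $\mathcal O(1)$ for $p=2$ and, by contraction, $\mathcal E(1)$ for $p=1$. Thus
$$V_\Sigma^{2,0}=H^0(\mathcal O(1)),\qquad V_\Sigma^{1,1}=H^1(\mathcal E(1)).$$
By Griffiths' formula, the differential of the period map is the multiplication
$$H^1(\mathcal E)\otimes H^0(\mathcal O(1))\to H^1(\mathcal E(1)).\tag{3.2}$$
It is surjective by (3.1). For a linear form $\ell\neq0$, let $K_\ell\subset H^1(\mathcal E)$ be the kernel of multiplication by $\ell$.

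**Lemma 3.1.** We have $K_{\ell_i}=\Theta_i$, so the local period map is an immersion everywhere on $\mathcal A$. If the eight points $[\ell_i]$ do not lie on a conic, they are the only points $[\ell]$ with $\dim K_\ell\ge2$.

*Proof.* First, $H^0(\mathcal E(1))=0$. A section gives a section of $T_{\mathbb P^2}(1)$ tangent to every $D_i$ and vanishing at the nodes. Its restriction to $D_i$ is a section of $T_{D_i}(1)=\mathcal O(3)$ with seven zeros, so it is zero. The section therefore comes from $H^0(T_{\mathbb P^2}(-7))=0$.

Consequently $K_\ell\cong H^0(\mathcal E(1)|_\Delta)$, where $\Delta=\{\ell=0\}$. The bundle $\mathcal E^*$ has degree 5 and is generated by the forms $d\log(\ell_i/\ell_j)$. So
$$\mathcal E|_\Delta\cong\mathcal O(-a)\oplus\mathcal O(a-5),\qquad a\in\{0,1,2\},$$
and $\dim K_\ell=2-a$. By (3.1), $\Theta_i\subset K_{\ell_i}$, so equality holds. Since $\Theta_i\cap\Theta_j=0$, the period map is an immersion.

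Suppose now that $a=0$ and that $\Delta$ is not a branch line. Write $\Delta=\mathbb P(\widehat\Delta)$, with inclusion $\iota:\widehat\Delta\to\mathbb C^3$. A nonzero section of $\mathcal E|_\Delta$ gives a nonzero section of $T_{\mathbb P^2}|_\Delta$. By the Euler sequence it is represented by a linear map $A:\widehat\Delta\to\mathbb C^3$ not proportional to $\iota$.

Tangency to $D_i$ at $\Delta\cap D_i$ says that $\ell_i\circ A$ is a multiple of $\ell_i\circ\iota$. Hence the quadratic form
$$m\mapsto(m\circ A)\wedge(m\circ\iota)$$
on $(\mathbb C^3)^*$ vanishes at every $\ell_i$. If it vanished identically, then $m(x)=0$ would imply $m(Ax)=0$ for $x\in\widehat\Delta$ whenever $m\circ\iota\neq0$. This would give $Ax\in\mathbb Cx$ for all $x$, so $A\in\mathbb C\iota$, a contradiction. Thus the points $[\ell_i]$ lie on a conic. ∎

The *conic locus*, where the $[\ell_i]$ lie on a conic, is a proper closed subset of $\mathcal A$.

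**Lemma 3.2.** Let $D$ be very general.

(a) $V_\Sigma(D)$ contains no nonzero Hodge class.

(b) Its Hodge automorphisms are rational scalars.

(c) If $V_\Sigma(D')\cong V_\Sigma(D)$ as Hodge structures, then $D'\in S_8\cdot D$.

*Proof.* (a) By (H1), a Hodge class stays orthogonal to $V_\Sigma^{2,0}$ under deformation. Differentiating and using the surjectivity of (3.2), we find that it is orthogonal to $V_\Sigma^{1,1}$. So it is zero.

(b) By (H1), an automorphism $\psi$ is a flat automorphism of the variation on $\widetilde{\mathcal A}$. It commutes with (3.2), so $K_{\psi(\ell_i)}=\Theta_i$. Off the conic locus, Lemma 3.1 shows that $\psi$ fixes each $[\ell_i]$. Hence it acts on $V_\Sigma^{2,0}$ by a scalar $\lambda$.

This scalar is locally constant, being an eigenvalue of $\psi$. By the surjectivity of (3.2), $\psi=\lambda$ on $V_\Sigma^{1,1}$ as well. That space is nonzero and defined over ℝ, so $\lambda$ is real. Thus $\psi=\lambda$ on all of $V_\Sigma$.

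(c) Trivialise $V_\Sigma$ over $\widetilde{\mathcal A}$. For each rational automorphism $\phi$ of this vector space, consider the analytic set of pairs $(b,b')$ for which $\phi$ is a Hodge isomorphism from the fibre at $b$ to the fibre at $b'$. Altogether these sets have countably many irreducible components $\mathcal Z$. Both projections of each $\mathcal Z$ have discrete fibres, by Lemma 3.1, so $\dim\mathcal Z\le8$.

If $\dim\mathcal Z<8$, then by [CDK] its first projection lies over a proper algebraic subvariety of $\mathcal A$. A very general $D$ avoids all these subvarieties.

If $\dim\mathcal Z=8$, some nonempty open subset of $\mathcal Z$ is the graph of a biholomorphism $f$ between open sets avoiding the conic locus. There $\phi$ is an isomorphism of variations, so $K_{\phi(\ell)}=df(K_\ell)$. By Lemma 3.1, the linear map $\phi^{2,0}$ carries the eight points $[\ell_i]$ at $b$ to those at $f(b)$. So the two arrangements agree up to relabelling. This is a closed analytic condition, and therefore holds on all of $\mathcal Z$. ∎

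*Proof of Theorem B.* Let $X=X(D,\mathcal C)$ be very general. We have
$$H^2(X,\mathbb Q)\cong V_\Sigma(D)\oplus\mathbb Q(-1)^{15}.$$
By Lemma 3.2(a), the transcendental lattice of $X$ is $T_{\mathcal C}$, of rank 15.

Suppose that the rational transcendental part of $X'$ is isomorphic to $V_\Sigma(D)$. It has rank 15, so it equals $V_\Sigma(D')$. By Lemma 3.2(c), $X'\cong X(D,\mathcal C')$ for some code $\mathcal C'$.

Conversely, these 30 surfaces have isomorphic rational Hodge structures. They are pairwise non-isomorphic, because eight general lines have no projective symmetry. This proves (2).

Now suppose that $T_{\mathcal C}\cong T_{\mathcal C'}$ as integral Hodge structures. By Lemma 3.2(b), $T_{\mathcal C'}=\lambda T_{\mathcal C}$ with $\lambda\in\mathbb Q^*$. The two lattices are abstractly isometric, since $S_8$ is transitive on codes and $\mathcal A$ is connected. Comparing discriminants gives $\lambda=\pm1$. Proposition 2.2 then gives $\mathcal C=\mathcal C'$. The remaining implications in (1) are clear.

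Part (3) follows from (1) and (H2), applied to primitive cohomology with $\Gamma$ the stabiliser of $\mathcal C$. ∎

## 4. Six lines

Fix $J$ with $|J|=6$. Let $\widetilde S$ be the K3 surface resolving $S_J$. It carries:

- the pull-back $H$ of a line;
- 15 exceptional curves $E_{ij}$;
- six ramification curves $R_i=\frac12\big(H-\sum_jE_{ij}\big)$.

Let $N\subset H^2(\widetilde S,\mathbb Z)$ be the primitive closure of their span, and let $T=N^\perp$. By [MSY, Proposition 2.3.1], $T\cong I_{2,4}(2)$, where $I_{2,4}$ is the odd unimodular lattice of signature $(2,4)$.

Classes in $T$ restrict trivially to the $E_{ij}$, so they come from $H^2(S_J,\mathbb Z)$. The map $\rho:Y\to S_J$ has degree 64. Hence
$$L_J=\tfrac1{32}\rho^*T\subset V_J$$
is isometric to $I_{2,4}$ for the form $\langle\ ,\ \rangle$. Since $T^*=\frac12T$, there are canonical identifications
$$L_J/2L_J\cong T^*/T\cong N^*/N.$$

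**Lemma 4.1.** For $\tau=\{i,j,k\}\subset J$, we have $\delta_{\tau,J}\in L_J$. Its class $[\tau]\in L_J/2L_J$ corresponds to $\frac12(E_{ij}+E_{jk}+E_{ik})$.

*Proof.* By parallel transport we may work near the degeneration defining $\delta_\tau$. The limiting double plane has a $D_4$ singularity. By simultaneous resolution, the part of $\widetilde S$ over a small ball around the triple point has the negative definite root lattice $D_4$ as its second homology.

This lattice contains the orthogonal roots $E_{ij},E_{jk},E_{ik}$. Three orthogonal roots of $D_4$ extend to four, and the half-sum of the four lies in $D_4$. So there is a root $t$, orthogonal to these three, such that $\frac12(t+E_{ij}+E_{jk}+E_{ik})$ is integral.

The class $t$ is supported over the ball, so it is orthogonal to $H$ and to the other exceptional curves. Hence $t\in T$. For the same reason, $\frac1{32}\rho^*t$ lies in the rational span of the 16 vanishing spheres. It belongs to $V_J$ and has norm $-1$, so it equals $\pm\delta_{\tau,J}$. ∎

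Lemma 4.1 gives two relations in $L_J/2L_J$:

- **(R1)** The sum of $[\tau]$ over the four triples in a 4-subset of $J$ is zero. Each $E_{ij}$ involved occurs twice.
- **(R2)** For $i\neq j$, we have $\sum_{k\in J\setminus\{i,j\}}[ijk]=0$. This sum is represented by $R_i+R_j\in N$.

It also shows that $\langle\delta_{\tau,J},\delta_{\tau',J}\rangle$ is odd exactly when $|\tau\cap\tau'|\ge2$. In particular the 20 classes $[\tau]$ are distinct.

In $I_{2,4}/2I_{2,4}$, exactly $4+12+4=20$ classes have norm $\equiv-1\pmod4$. They have $(0,1)$, $(1,2)$ or $(2,3)$ odd coordinates in the positive and negative parts, and they span. So these are precisely the classes $[\tau]$.

Consequently every isometry $L_J(D)\to L_J(D')$ induces a permutation of the 20 triples, preserving the relation $|\tau\cap\tau'|=2$. This is an automorphism of the Johnson graph $J(6,3)$. The automorphism group of that graph is $S_6\times\mathbb Z/2$, where the second factor acts by complementation.

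Now divide $J$ into pairs $P_a=\{a,\bar a\}$, $a=1,2,3$, and put $p_a=D_a\cap D_{\bar a}$. Let $\kappa\notin S_6$ be complementation followed by the exchange of $a$ and $\bar a$ for all $a$. It fixes the triples meeting all three pairs. For $j\in P_b$ and $\{a,b,c\}=\{1,2,3\}$, it exchanges $P_a\cup\{j\}$ and $P_c\cup\{j\}$.

If $p_1,p_2,p_3$ are not collinear, take them as coordinate points. The Cremona map $(x_i)\mapsto(1/x_i)$ carries $D_J$ to a labelled arrangement $D_J^c$, obtained by inverting the two nonzero coefficients of each $\ell_i$. This arrangement is again in general position.

Below, $\cong$ between arrangements means projective equivalence respecting labels.

**Lemma 4.2.** Let $\psi:L_J(D)\to L_J(D')$ be a Hodge isometry.

(a) If $\psi$ induces the identity on triples, then $D'_J\cong D_J$.

(b) If $\psi$ induces $\kappa$, then $D_J'\cong D_J$ when $p_1,p_2,p_3$ are collinear, and $D_J'\cong D_J^c$ otherwise.

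*Proof.* (a) By Lemma 4.1, $\psi$ is compatible on discriminant groups with the isometry $N\to N'$ preserving $H$ and every $E_{ij}$. The two glue to a Hodge isometry of K3 lattices. It preserves the ample class $nH-\sum E_{ij}$ for $n\gg0$. By the strong Torelli theorem for K3 surfaces, it comes from an isomorphism. This isomorphism preserves $H$ and each curve $R_i$, so it induces the required projectivity.

(b) Put $r=H-E_{1\bar1}-E_{2\bar2}-E_{3\bar3}$, and consider the substitution
$$H\mapsto H+r,\qquad E_{a\bar a}\mapsto E_{a\bar a}+r,\qquad\text{all other }E_{ij}\text{ fixed}.\tag{4.1}$$
It sends the class $[\tau]\in N^*/N$ to $[\kappa\tau]$. This is clear for triples meeting all three pairs. For the others it follows, by symmetry, from
$$\tfrac12(E_{3\bar3}+r+E_{23}+E_{2\bar3})-R_2\equiv\tfrac12(E_{1\bar1}+E_{21}+E_{2\bar1})\pmod N.$$

Suppose that the three points are not collinear. The Cremona map identifies the two sextic equations up to a square factor. It therefore lifts to a birational map, hence an isomorphism, of the K3 surfaces. The exceptional curve of $D_J^c$ labelled $3\bar3$ corresponds to the curve over the line $p_1p_2$, whose class is $H-E_{1\bar1}-E_{2\bar2}$. Thus the classes $H,E_{ij}$ of $D^c_J$ are given by (4.1). We obtain a Hodge isometry $L_J(D^c)\to L_J(D)$ inducing $\kappa$.

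Suppose instead that the three points lie on a line. Its strict transform has self-intersection $-2$ and misses the branch curve. So it splits on $\widetilde S$ into disjoint $(-2)$-curves $C^\pm$, with $C^++C^-=r$. The product of the reflections in $C^+$ and $C^-$ is a Hodge isometry acting by (4.1). Its restriction to $T$ induces $\kappa$.

In either case, compose with $\psi$ and apply (a). ∎

We record that, in the collinear case,
$$C^+-C^-\in T,\qquad(C^+-C^-)^2=-4.\tag{4.2}$$

## 5. The gluing in the Prym lattice

The bundle $\eta$ corresponds to a subgroup $U_0\subset U$ of index 2. Equivalently, it corresponds to a partition of $\Sigma$ into four parallel affine lines $P_a=\{a,\bar a\}$, $a=1,\dots,4$. The nonzero elements of $U_0$ are the classes $[P_a\cup P_b]$, and $Z=Y/U_0$.

Put $J_a=\Sigma\setminus P_a$ and $L_a=L_{J_a}$. A *transversal* is a 4-set meeting every pair. Eight transversals belong to $\mathcal C$; call the other eight *odd*. Replacing one element of a transversal by its partner changes its type.

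The characters trivial on $U_0$ but not on $U$ are indexed by the $P_a$, the $J_a$ and the odd transversals. Since $V_{P_a}=0$, the anti-invariant space is
$$V^-=\bigoplus_{a=1}^4V_{J_a}\oplus\bigoplus_{I\text{ odd}}V_I .$$
The $V_{J_a}$ are the K3 eigenspaces.

Embed $H^2(Z,\mathbb Q)$ in $H^2(Y,\mathbb Q)$ by one quarter of the pull-back. Then:

- $\langle\ ,\ \rangle$ restricts to twice the intersection form of $Z$;
- orthogonal projection maps $H^2(Y,\mathbb Z)$ into $H^2(Z,\mathbb Z)$;
- the pull-back of $H^2(X,\mathbb Z)$ to $Z$ becomes $2\Lambda_{\mathcal C}$.

Let $M$ be the orthogonal projection of $H^2(Z,\mathbb Z)$ to $V^-$. By unimodularity, $M$ is the dual of $\Pi=\Pi(X,\eta)$ for the intersection form of $Z$. We give $M$ the form $\langle\ ,\ \rangle$. This form is integral: if $\sigma$ is the covering involution, the projections of $x$ and $y$ pair to $x\cdot y-x\cdot\sigma y$.

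We compare $M$ with the unimodular lattice
$$W=\bigoplus_aL_a\oplus\bigoplus_{I\text{ odd}}\mathbb Ze_I$$
by means of the finite group $Q=W/(M\cap W)$.

**Lemma 5.1.** $|Q|\ge32$.

*Proof.* Write $\operatorname{disc}$ for the absolute value of the discriminant.

*Step 1: $\operatorname{disc}M\ge2^6$.* For the intersection form of $Z$, the pull-back of $H^2(X,\mathbb Z)$ has rank 30 and discriminant $2^{30}$. By Lemma 2.1, the three classes $\frac14f_{P_1\cup P_a}$, $a=2,3,4$, lie in $H^2(Z,\mathbb Z)^\sigma$ and are distinct and nonzero modulo $2\Lambda_{\mathcal C}$. So the pull-back has index at least 4 in the invariant lattice. Therefore
$$\operatorname{disc}\Pi=\operatorname{disc}H^2(Z,\mathbb Z)^\sigma\le2^{26},\qquad\operatorname{disc}M=2^{32}/\operatorname{disc}\Pi\ge2^6.$$

*Step 2: some element of $M$ has non-integral $e_I$-coordinates.* Since $h$ is primitive, there is $y\in H^2(Y,\mathbb Z)$ with $y\cdot h=1$. Then $\langle y,e_I\rangle=y\cdot f_I-\frac12$. Take the projection of $y$.

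*Step 3: some element of $M\setminus W$ has all $e_I$-coordinates zero.* The lattices $M$ and $W$ are locally constant on $\mathcal A$. So we may assume that the four points $p_a=D_a\cap D_{\bar a}$ lie on a line $\Delta$.

A small loop in $\Delta$ around $p_a$ has monodromy $z=[P_a]\in\widehat G/U_0$. This element is nonzero and independent of $a$. Hence an irreducible component $F\subset Z$ of the preimage of $\Delta$ is a $z$-invariant double cover of $\Delta$. Since $\chi_I(z)=-1$ for every transversal $I$, the $e_I$-coordinates of $[F]$ vanish.

Let $q:Z\to S_{J_4}$ be the quotient map, of degree 16. Then $q_*F$ is twice the image of one of the curves $C^\pm$. So the $V_{J_4}$-component of $[F]$, as a class on $Z$, is $\pm\frac1{16}q^*(C^+-C^-)$. By (4.2) its norm is $2\cdot16\cdot(-4)/16^2=-\frac12$. Hence the projection of $[F]$ is not in $W$.

Steps 2 and 3 show that the elements with integral $e_I$-coordinates form a proper nonzero subgroup of $M/(M\cap W)$. So $[M:M\cap W]\ge4$. Since $W$ is unimodular,
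$$|Q|=[M:M\cap W]\sqrt{\operatorname{disc}M}\ge32.\qquad∎$$

Every triple $\tau$ lies in exactly two of the twelve index sets of $V^-$. If $\tau$ contains a pair, these are two of the $J_a$. Otherwise they are one $J_a$ and one odd transversal. Call them $J$ and $J'$. Projecting $\delta_\tau$ and its $\widehat G$-translates gives
$$\delta_{\tau,J}\pm\delta_{\tau,J'}\in M.\tag{5.1}$$

We claim that $2W\subset M$. By (5.1), $M$ contains every $2e_I$ with $I$ odd and every $2\delta_{\tau,J_a}$. The $\delta_{\tau,J_a}$ generate $L_a$ modulo 2, hence modulo 4. Finally, $8L_a=\frac14\rho^*T$ consists of integral anti-invariant classes on $Z$, so it lies in $M$. This proves the claim.

Thus $Q$ is an $\mathbb F_2$-vector space. By (5.1), the vectors $\delta_{\tau,J}$ and $\delta_{\tau,J'}$ have the same image in $Q$, which we denote by $u(\tau)$. Let $w_I$ be the image of $e_I$. Then $u(\tau)=w_I$ whenever $\tau$ lies in the odd transversal $I$.

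**Proposition 5.2.**

(a) For a pair $P$ and $j\notin P$, the element $v_j=u(P\cup\{j\})$ depends only on $j$.

(b) The map $v:\mathbb F_2^\Sigma\to Q$, $S\mapsto\sum_{j\in S}v_j$, has kernel exactly $\mathcal C$. In particular the $v_j$ are distinct.

(c) No $w_I$ lies in the image of $v$.

(d) Each map $L_a\to Q$ is surjective.

*Proof.* Let $i,j$ lie in different pairs. Let $d_{ij}=w_I+w_{I'}$, where $I,I'$ are the two odd transversals containing $i$ and $j$. For either remaining pair $\{k,\bar k\}$, we have $u(ijk)+u(ij\bar k)=d_{ij}$. Relations (R1) and (R2) therefore give
$$u(k\bar ki)+u(k\bar kj)=d_{ij},\tag{5.2}$$
$$u(i\bar ij)+u(j\bar ji)=d_{ij}.\tag{5.3}$$

Let $i,j,k$ lie in three different pairs. Applying (5.2) with the fourth pair gives $d_{ij}+d_{ik}+d_{jk}=0$. Using (5.3), (5.2) and (5.3) in turn,
$$u(i\bar ij)=u(j\bar ji)+d_{ij}=u(j\bar jk)+d_{ij}+d_{ik}=u(k\bar kj).$$
This proves (a), and (5.2) becomes $d_{ij}=v_i+v_j$.

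By (R1), $v(P_a\cup P_b)=0$. If $\{i,j,k,l\}$ is an odd transversal, so are $\{i,j,\bar k,\bar l\}$ and $\{i,\bar j,k,\bar l\}$. The pairwise sums of their three $w$-classes add up to zero, so $d_{ij}+d_{ik}+d_{i\bar l}=0$. This says that $v(\{i,j,k,\bar l\})=0$. Hence $v$ vanishes on $\mathcal C$, and its image has order at most 16.

The $v_j$ and $w_I$ generate $Q$. All the $w_I$ are congruent modulo the image of $v$, because $d_{ij}=v_i+v_j$. So this image has index at most 2. Lemma 5.1 forces it to have order exactly 16 and index exactly 2. This proves (b) and (c).

The image of $L_a$ contains the $w_I$ and the six $v_j$ with $j\in J_a$. Six points affinely span $\mathbb F_2^3$, so these $v_j$ span the image of $v$. This proves (d). ∎

**Corollary 5.3.** For $b\ne a$, the lattice $L_a$ is the projection to $V_{J_a}$ of $M\cap(V_{J_a}\oplus V_{J_b})$.

*Proof.* Given $x\in L_a$, Proposition 5.2(d) provides $y\in L_b$ with $x-y\in M$.

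Conversely, let $m\in M\cap(V_{J_a}\oplus V_{J_b})$. Since $M$ is integral and contains $2W$, the map $x\mapsto\langle m,2x\rangle\bmod2$ defines a linear form on $Q$. It vanishes on $L_c$ for $c\neq a,b$, so it is zero by Proposition 5.2(d). Hence $m\in W^*=W$. ∎

**Remark 5.4.** Equality holds throughout Lemma 5.1, so $\operatorname{disc}\Pi=2^{26}$. This corrects [FNWZ, Lemma 4.5], which gives a lattice of discriminant $2^{30}$. The proof there takes $H^2(X,\mathbb Z)\to H^2(Z,\mathbb Z)^\sigma$ to be surjective, whereas its image has index 4. We do not use that lemma.

## 6. Proof of Theorem A

Let $\bar D$ be the arrangement obtained from $D$ by exchanging the two lines in each of the four pairs. This relabelling is a translation of the affine space $\Sigma$. So $D$ and $\bar D$ define isomorphic pairs $(X,\eta)$.

**Lemma 6.1.** Let $D,D'\in\mathcal A$. Suppose that for each $a$ at least one of the following holds:

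(i) $D'_{J_a}\cong D_{J_a}$;

(ii) the three points $p_b$, $b\ne a$, are not collinear, and $D'_{J_a}\cong D_{J_a}^c$.

Then $D'\cong D$ or $D'\cong\bar D$.

*Proof.* If (i) holds for two indices, the two projectivities agree on four lines in general position. They are then equal, so $D'\cong D$. We may therefore assume that (ii) holds for $a=1,2,3$.

For distinct $a,b,c$, define the projective invariant
$$\gamma_{a;bc}=\frac{\ell_a(p_b)\,\ell_{\bar a}(p_c)}{\ell_{\bar a}(p_b)\,\ell_a(p_c)}\in\mathbb C^*.$$
It equals 1 exactly when $p_a,p_b,p_c$ are collinear. It is inverted by the Cremona map centred at these points, and also by $D\mapsto\bar D$. Moreover,
$$\gamma_{a;bc}\,\gamma_{a;cd}\,\gamma_{a;db}=1.$$
At least two of these three factors involve the index 4, and by (ii) they are inverted in passing from $D$ to $D'$. Hence so is the third. Thus $D'$ and $\bar D$ have the same invariants $\gamma$.

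The only triple of the $p_a$ that can be collinear is $p_1,p_2,p_3$, and it is collinear for $D$ exactly when it is for $D'$. In either case we can move $D'$ so that it has the same four points $p_a$ as $D$.

On the pencil through $p_a$, use the coordinate $\ell_a/\ell_{\bar a}$. The lines $D_a,D_{\bar a}$ have coordinates $0,\infty$. The three lines $p_ap_b$ have coordinates whose ratios are the $\gamma_{a;bc}$. So if these three lines are distinct, they and the invariants $\gamma$ determine $D_a$ and $D_{\bar a}$.

If $p_1,p_2,p_3$ are not collinear, this applies to every $a$ and gives $D'=\bar D$.

If they are collinear, it still applies to $a=4$. Put $p_1,p_2,p_3$ at infinity and $p_4$ at the origin. For $a\le3$, write
$$D_a=\{\xi_a=\alpha_a\},\qquad D_{\bar a}=\{\xi_a=\alpha_{\bar a}\},$$
with $\xi_a$ a linear form, and similarly for $D'$. Since $\gamma_{a;b4}=\alpha_{\bar a}/\alpha_a$, there are constants $\mu_a$ with
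$$(\alpha'_a,\alpha'_{\bar a})=\mu_a(\alpha_{\bar a},\alpha_a).$$

Condition (i) must hold for the index 4. The corresponding projectivity fixes $p_1,p_2,p_3$, so it has the form $x\mapsto\lambda x+x_0$. Hence $\alpha_a'-\alpha'_{\bar a}=\lambda(\alpha_a-\alpha_{\bar a})$, and $\mu_a=-\lambda$ for all $a\le3$. The map $x\mapsto-\lambda x$ therefore carries $\bar D$ to $D'$. ∎

*Proof of Theorem A(1).* An isomorphism of pairs clearly induces an isometry of the stated kind. Also, an isometry intertwining the Galois actions permutes the eigenspaces of dimension 6.

Conversely, let $\phi$ be a Hodge isometry as in the statement. Passing to duals, it carries $M$ to $M'$. By Corollary 5.3 it carries the lattices $L_a$ to the lattices $L'_b$, in some order. By Proposition 5.2(d),
$$Q=\Big(\bigoplus_aL_a\Big)\Big/\Big(M\cap\bigoplus_aL_a\Big),$$
so $\phi$ induces an isomorphism $Q\to Q'$.

Let $B_a\subset Q$ be the image of the set of vectors of norm $-1$ in $L_a$. By Section 4,
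$$B_a=\{w_I:I\text{ odd}\}\cup\{v_j:j\notin P_a\}.$$
By Proposition 5.2(b) and (c),
$$\{v_j:j\in P_a\}=\Big(\bigcup_bB_b\Big)\setminus B_a.$$
So $\phi$ carries the eight elements $v_j$ to the eight elements $v'_j$, respecting the pairs. It also respects their linear relations, which are $\mathcal C$ and $\mathcal C'$. After relabelling $D'$ we may therefore assume that
$$\mathcal C'=\mathcal C,\qquad P_a'=P_a,\qquad\phi(L_a)=L_a',\qquad\phi(v_j)=v_j'.$$

Let $\phi_a\in S_6\times\mathbb Z/2$ be the induced permutation of the triples in $J_a$. For $j\in J_a$, the triples in $J_a$ with $u(\tau)=v_j$ are $P_b\cup\{j\}$ and $P_c\cup\{j\}$, where $P_b,P_c$ are the pairs in $J_a$ not containing $j$. Both $\phi_a$ and $\kappa$ preserve this set of two triples.

One of $\phi_a$ and $\kappa\phi_a$ lies in $S_6$. That element fixes the intersection $\{j\}$ of the two triples for every $j$, so it is the identity. Thus $\phi_a\in\{1,\kappa\}$.

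Lemma 4.2 now gives the hypothesis of Lemma 6.1. So $D'\cong D$ or $D'\cong\bar D$, and in both cases $(X,\eta)\cong(X',\eta')$. ∎

*Proof of Theorem A(2).* By Lemma 4.2(a), the local period map of six lines is injective. Its source and target both have dimension 4, so it is open. By (H1), for very general $D$ each $V_{J_a}$ has no nonzero Hodge class. It is then a simple Hodge structure, since $h^{2,0}=1$.

Moving a line of $P_a$ leaves $V_{J_a}$ constant and varies $V_{J_b}$ for $b\ne a$. By (H1), the four $V_{J_a}$ are therefore pairwise non-isomorphic for very general $D$. So they are the only sub-Hodge structures of $V^-$ of dimension 6 with $h^{2,0}=1$.

Hence every Hodge isometry to another Prym lattice satisfies the hypothesis of (1). Now apply (H2), with $\Gamma$ the stabiliser of the code and the partition. ∎

**Remark 6.2.** The group $U_0$ depends only on the partition into pairs. So the two surfaces in a general fibre of the period map of [FNWZ] have the same double cover $Z$ and the same K3 eigenspaces. They are distinguished by the gluing of these eigenspaces to the eight algebraic classes $e_I$.

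## 7. Proof of Theorem C

We use the following facts from [FNWZ, Proposition 2.8, Theorem 1.3, and Proposition 3.25 with its proof].

- $\overline{\mathbf M}^{\rm s}$ is an irreducible component of the KSBA moduli space.
- A generic type I surface is a union $X_0=X_1\cup_CX_2$ along an elliptic curve $C$. Here $X_1$ is a nodal K3 surface and $K_{X_2}\not\equiv0$.
- $X_1$ is a $(\mathbb Z/2)^4$-cover of the plane branched along six lines $m_0,\dots,m_5$ in general position. The inertia generators satisfy $g_0=g_5$ and $g_1+\dots+g_4=0$, and $C$ lies over $m_0=0$.
- Every point of $\overline{\mathbf M}^{\rm s}$ near $X_0$ is a smooth surface or another generic type I surface.

In particular, the K3 component of a generic type I surface has a nontrivial automorphism, namely $g_0$, fixing the double curve pointwise. We deform $X_0$ so as to destroy this property.

Choose coordinates $(m_0,m_5,w)$ on the plane, and write $m_i=w+\alpha_im_5+\nu_im_0$ for $1\le i\le4$. The $\alpha_i$ are distinct. For $\beta\in\mathbb C^4$ put
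$$F_i=y_i^2-\alpha_iy_5^2-\beta_iy_5y_0-\nu_iy_0^2,\qquad S_\beta=\{F_1=F_2=F_3=F_4\}\subset\mathbb P^5.$$
Let $\iota$ change the signs of $y_0$ and $y_5$. Then $X_1=S_0/\iota$.

For small $\beta$, the surface $S_\beta$ is a smooth K3 surface, and $\iota$ has eight fixed points on it, given by $y_0=y_5=0$. The smooth curve $\widetilde C=S_\beta\cap\{y_0=0\}$ does not depend on $\beta$, and $C=\widetilde C/\iota$. So we can glue
$$X_\beta=(S_\beta/\iota)\cup_CX_2 .$$

In an affine chart near a point of $\widetilde C$, the function $y_0$ and a local coordinate of $\widetilde C$ give local coordinates on $S_\beta$ for all small $\beta$. At a fixed point of $\iota$ we can use $(y_0,y_5)$. Hence $X_\beta$ is an analytically locally trivial deformation of $X_0$. It is therefore a ℚ-Gorenstein family of semi-log canonical surfaces. Ampleness is open, so $X_\beta$ is stable for small $\beta$.

**Claim.** If $\beta$ is not in the span of $(1,1,1,1)$ and $\alpha$, then no nontrivial automorphism of $S_\beta/\iota$ fixes $C$ pointwise.

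The complement of the fixed points in $S_\beta$ is the universal cover of the smooth locus of $S_\beta/\iota$. So an automorphism fixing $C$ pointwise lifts to $S_\beta$. After composing with $\iota$ if necessary, the lift fixes $\widetilde C$ pointwise. It preserves $\mathcal O(\widetilde C)=\mathcal O(1)$, so it is linear. As $\widetilde C$ is irreducible and spans $\{y_0=0\}$, the lift has the form
$$y_0\mapsto\zeta y_0,\qquad y_i\mapsto y_i+c_iy_0\quad(1\le i\le5).$$

The net of quadrics containing $S_\beta$ restricts injectively to $\{y_0=0\}$. So the lift fixes each polynomial $F_i-F_j$. The coefficient of $y_iy_0$ gives $c_i=0$ for $i\le4$. The coefficient of $y_5y_0$ gives
$$2c_5(\alpha_i-\alpha_j)+(\zeta-1)(\beta_i-\beta_j)=0\qquad\text{for all }i,j.$$
By the assumption on $\beta$, this forces $\zeta=1$ and $c_5=0$. The claim follows.

For such small $\beta$, the surface $X_\beta$ is neither smooth nor generic of type I. So it does not belong to $\overline{\mathbf M}^{\rm s}$. Letting $\beta\to0$ shows that $X_0$ lies on another irreducible component. The union of the other components is closed, so it contains the whole type I divisor. A stack is singular where two irreducible components meet. ∎

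This is consistent with [FNWZ, Theorem 1.3(2)], which concerns only the stack of covers.
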